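\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nc}{\mathrm{nc}}

\title{Resolving compact moduli of hyperplane arrangements\\ by adding hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The stable pair compactification of the moduli space of hyperplane arrangements was expected to have toric singularities, but Keel and Tevelev showed that it does not. We prove that the expectation becomes correct when hyperplanes may be added. In every characteristic, each smoothable stable pair is obtained, by forgetting hyperplanes, from one at which the compactification is smooth with normal crossing boundary. The same holds for families. We also show that the existence of proper normal crossing models of these moduli spaces is equivalent to a weak form of resolution of singularities for all varieties.
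\end{abstract}

\section{Introduction}

Let $H_{k,n}$ be the moduli space of $n$ ordered hyperplanes in general position in $\bP^{k-1}$, and let $C_{k,n}$ be Kapranov's Chow quotient compactification \cite{K}. Its points correspond to the stable pairs which are limits of such arrangements \cite{H,HKT}. For $k=2$ it is $\overline{M}_{0,n}$, which is smooth with normal crossing boundary. For $k\ge3$, Hacking expected that $C_{k,n}$ and its boundary would at least have toric singularities \cite[\S1]{H}. Keel and Tevelev disproved this \cite{KT}. The pair is not log canonical for $k=3$, $n\ge9$, and its boundary strata become arbitrarily singular as $n$ grows.

So adding hyperplanes creates singularities. We prove that it also removes them. Write $C^{\nc}_{k,N}\subset C_{k,N}$ for the open set where $C_{k,N}$ is smooth and its boundary is a simple normal crossing divisor. Let $\pi\colon C_{k,N}\to C_{k,n}$ be the map which keeps the first $n$ hyperplanes. We work over an algebraically closed field $\Bbbk$ with prime field $\bF$.

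\begin{thm}\label{thm1}
Fix $k\ge3$ and $n\ge k+2$. The following hold for all sufficiently large $N$.
\begin{enumerate}
\item The map $\pi\colon C^{\nc}_{k,N}\to C_{k,n}$ is surjective. Moreover, every map from the spectrum of a discrete valuation ring to $C_{k,n}$ lifts to $C^{\nc}_{k,N}$ after an extension of the ring.
\item In characteristic zero, every arrangement of $n$ hyperplanes in general position over $\Bbbk((z))$ extends to an arrangement of $N$ hyperplanes in general position over $\Bbbk((z))$ whose stable limit lies in $C^{\nc}_{k,N}$.
\end{enumerate}
\end{thm}

In fact, \emph{every} resolution of $C_{k,n}$ arises in this way, up to smooth covers and blowups of strata. Thus a resolution obtained from Hironaka's theorem has charts which are themselves open subsets of moduli spaces of stable pairs.

\begin{thm}\label{thm2}
Let $Y$ be a smooth compactification of $H_{k,n}$ over $\bF$ with simple normal crossing boundary. There are a sequence of blowups of strata $Y'\to Y$, an integer $N$, and an open set $W\subset C^{\nc}_{k,N}$ such that forgetting hyperplanes defines a smooth surjective morphism $W\to Y'$.
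\end{thm}

Our results fall short of a smooth \emph{proper} moduli space, since $C^{\nc}_{k,N}$ is not proper in general. We also give no bound on $N$, and we say nothing about the components of the moduli space of stable pairs which parametrise non-smoothable pairs. The next theorem measures the first of these gaps. A \emph{normal crossing model} of $H_{k,N}$ is a smooth projective $\bF$-variety with a simple normal crossing divisor whose complement has a birational morphism to $H_{k,N}$.

\begin{thm}\label{thm3}
Fix $k\ge3$. The following are equivalent.
\begin{enumerate}
\item Every $H_{k,N}$ has a normal crossing model.
\item For every integral projective $\bF$-variety $V$ and nonzero ideal sheaf $\cI$, there is a birational morphism $V'\to V$, with $V'$ smooth and projective, such that $\cI\cO_{V'}$ is invertible with simple normal crossing support.
\end{enumerate}
\end{thm}

We outline the proof of the first two theorems. Given a smooth variety $Y$ mapping to $C_{k,n}$, we encode the equations of $Y$ as incidences among new hyperplanes. Two difficulties arise. First, the new hyperplanes may have accidental incidences along subvarieties of $Y$, and these would be new singularities. We prevent this by splitting each coordinate of $Y$ into many generic summands, so that no $k$ of the auxiliary hyperplanes carry any information about it. Second, at nearby points of $H_{k,N}$ the incidences hold only approximately, and the Chow quotient must record that the errors are small. We arrange this by doubling the hyperplanes, so that cross-ratios compare each error with one chosen small quantity.

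The encoding of equations by incidences is due to von Staudt and Mn\"ev \cite{M}, and in scheme theoretic form to Lafforgue \cite{L} and Lee--Vakil \cite{LV}. The splitting into summands is borrowed from the private circuits of Ishai, Sahai and Wagner \cite{ISW}. Lafforgue observed that resolving the matroid strata of all Grassmannians is as hard as resolving all singularities. The point of Theorem~\ref{thm3} is that the smooth open stratum already suffices. Our first two theorems are close in spirit to the results of Payne \cite{P} and Luxton--Qu \cite{LQ} on improving a tropical compactification by adding functions. There the functions are arbitrary, whereas here we must remain within the spaces $C_{k,N}$.

\section{Statement of the Main Theorem}

\begin{notn}
We regard an arrangement as a $k\times N$ matrix, up to $\GL_k$ and scaling of columns. A \emph{minor} is the determinant $[I]$ of a set $I$ of $k$ columns. A \emph{cross-ratio} is a function
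$$\pm\frac{[L,a,b]\,[L,c,d]}{[L,a,c]\,[L,b,d]},$$
where $L$ is a set of $k-2$ columns and $a,b,c,d$ are four further columns.

Choose $k+1$ columns, called the \emph{frame}, and for every other column choose a row, called its \emph{pivot}. Let $\bA$ be the affine space of matrices whose frame columns are $e_1,\dots,e_k$ and $e_0=e_1+\dots+e_k$, and whose pivot entries are $1$. Then $H_{k,N}\subset\bA$ is the open set where no minor vanishes. Each coordinate of $\bA$ is, up to sign, both a minor and a cross-ratio. We give $e_1,\dots,e_k$ the pivots $1,\dots,k$, and $e_0$ the pivot $1$.
\end{notn}

Let $X_{\Sigma}$ be the toric variety of the secondary polytope of the hypersimplex $\Delta(k,n)$. The Pl\"ucker coordinates embed $H_{k,n}$ in its torus; let $C'_{k,n}$ be the closure. In characteristic zero, $C_{k,n}$ denotes the Chow quotient. In positive characteristic we put $C_{k,n}=C'_{k,n}$. These are projective varieties defined over $\bF$. We use only the following two properties.
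\begin{enumerate}
\item[(C1)] The identity of $H_{k,n}$ extends to a morphism $C'_{k,n}\to C_{k,n}$.
\item[(C2)] Forgetting a hyperplane, and restricting to a hyperplane, extend to morphisms of the compactifications. In particular, each cross-ratio extends to a morphism $C_{k,n}\to C_{2,4}=\bP^1$.
\end{enumerate}
For the Chow quotient see \cite{KSZ} and \cite[Theorem~1.6.6]{K}, or \cite[\S3]{H}. For $C'_{k,n}$, property (C2) holds because regular subdivisions restrict to faces of the hypersimplex.

\begin{defn}
A \emph{normal crossing pair over $H_{k,n}$} is a smooth variety $Y$ with a simple normal crossing divisor $D$ and a morphism $Y\setminus D\to H_{k,n}$. By Lemma~\ref{extension} below, the morphism extends to $\phi\colon Y\to C_{k,n}$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
Let $(Y,D)$ be a normal crossing pair over $H_{k,n}$, defined over $\bF$. After a sequence of blowups of strata of $(Y,D)$, the following hold over $\Bbbk$ for all sufficiently large $N$.
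\begin{enumerate}
\item There are a smooth surjective morphism $E\to Y$ and a morphism $E\to C^{\nc}_{k,N}$ whose composites to $C_{k,n}$ agree.
\item Suppose that $Y\setminus D\to H_{k,n}$ is an isomorphism. Then forgetting hyperplanes defines a smooth surjective morphism $\rho\colon W\to Y$ from an open set $W\subset C^{\nc}_{k,N}$. Each point of $Y$ has a preimage near which the boundary of $W$ is $\rho^{-1}D\cup(t_0=0)$, where $t_0$ vanishes at this preimage and $(\rho,t_0)\colon W\to Y\times\bA^1$ is smooth.
\end{enumerate}
\end{thm}

\section{Construction of the enlarged arrangement}

\subsection{Preparation of the base}

We use two known results. The first is that an ideal which is a sum of ideals of divisors supported on $D$ becomes invertible after a sequence of blowups of strata \cite{G}.

The second concerns real vectors $(\omega_I)$ indexed by the $k$-subsets of $\{1,\dots,n\}$. Suppose that in each three-term Pl\"ucker relation the minimum of the three corresponding sums of two $\omega_I$ is attained at least twice. Then the subdivision of $\Delta(k,n)$ induced by $\omega$ depends only on which terms attain the minimum in each relation \cite{OPS}.

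\begin{lem}\label{extension}
For a normal crossing pair $(Y,D)$ over $H_{k,n}$, the map $Y\setminus D\to H_{k,n}$ extends to a morphism $Y\to C_{k,n}$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_\ell$ be the local equations of the components of $D$ through a point. Each minor is a unit times a Laurent monomial $t^{\alpha_I}$.

Divide a three-term Pl\"ucker relation by the greatest common divisor of its terms. The resulting monomials are pairwise coprime, since a variable dividing two of them would divide the third. If two terms were non-units, all three would be. One monomial would then lie in the ideal of the other two, which is impossible for pairwise coprime nontrivial monomials. So at least two terms are units.

It follows that for $\theta\in\mathbb R_{>0}^\ell$ the vector $(\langle\alpha_I,\theta\rangle)$ satisfies the condition above, and the minimising terms do not depend on $\theta$. Hence the orthant maps into a single cone of the secondary fan, and the map extends to $X_\Sigma$. Now apply (C1).
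\end{proof}

Let $(Y,D)$ be as in the Main Theorem. Represent the map to $H_{k,n}$ by a matrix with columns $p_1,\dots,p_n$, the first $k+1$ of which form a frame. For $|J|\le k$, let $\mathfrak a_J$ be the fractional ideal generated by the coordinates of $\bigwedge_{j\in J}p_j$. These coordinates are zero or units on $Y\setminus D$. After blowing up strata we may assume that all $\mathfrak a_J$ are invertible. After further such blowups we may assume that the ideals $\mathfrak a_J\prod_{j\in J}\mathfrak a_{\{j\}}^{-1}$ are locally totally ordered by inclusion. No other blowups will be needed.

Fix $y\in Y(\Bbbk)$. Replace $Y$ by a small affine neighbourhood of $y$ defined over $\bF$, on which $D=(t_1\cdots t_\ell=0)$ and each $t_i$ vanishes at $y$. Rescaling the columns, we have
\begin{equation}\label{primitive}
\textstyle\bigwedge_{j\in J}p_j=\mu_J\,\varpi_J ,
\end{equation}
where $\varpi_J$ is nowhere zero, $\mu_{\{j\}}=1$, and the $\mu_J$ are monomials in the $t_i$ which are totally ordered by divisibility.

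Let $t_0$ be the coordinate on a new factor $\bA^1$, and put
$$T=(t_0t_1\cdots t_\ell)^M .$$
Here $M\ge2$ is any integer such that every $\mu_J$ divides $T$. The set $\cM$ of monomials $\mu_JT^j$, $j\ge0$, is totally ordered by divisibility.

For vectors $p,v\in\bA^k$ put $p_{n+1}=p$ and $p_{n+2}=p+Tv$. Let $Y_1$ be the open subset of $Y\times\bA^1\times\bA^k\times\bA^k$ on which (\ref{primitive}) continues to hold, with $\varpi_J$ nowhere zero, for all $J\subset\{1,\dots,n+2\}$ with $|J|\le k$. Here $\mu_J$ is $\mu_{J\cap\{1,\dots,n\}}$, multiplied by $T$ if $J$ contains both new indices. For general $p,v$ the point $y_1=(y,0,p,v)$ lies in $Y_1$. We fix such a point.

\begin{defn}
Consider a smooth variety over $Y_1$ whose fibre over $y_1$ is irreducible. A regular function on it is \emph{good} if it is zero, or is of the form $\mu h$, where $\mu\in\cM$ and $h$ does not vanish identically on that fibre.
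\end{defn}

Since $\cM$ is totally ordered, \emph{a polynomial in new variables whose coefficients are good is good}. Indeed, we may factor out the smallest of the monomials which occur.

\subsection{Equations as incidences}\label{encoding}

A \emph{gate} is an equation $\alpha=0$, $\alpha=1$, $\alpha=\beta+\gamma$ or $\alpha=\beta\gamma$ among variables. Every affine scheme of finite type over $\bF$ can be defined by gates, with any given finite set of functions among the variables. To a system of gates we attach a frame and the following \emph{auxiliary columns}, padded with zeros:
\begin{itemize}
\item the column $e_2+e_3$, with pivot $2$ (all the others have pivot $1$);
\item the column $\Delta_\alpha=(1,\alpha,\dots,\alpha)$ for each variable $\alpha$;
\item the columns $(1,\beta,0)$ and $(1,\alpha,\gamma)$ for each gate $\alpha=\beta+\gamma$;
\item the columns $(1,1,\beta)$ and $(1,\gamma,\alpha)$ for each gate $\alpha=\beta\gamma$.
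\end{itemize}

\begin{lem}\label{gates}
These columns define a closed embedding of the scheme of the gates in the corresponding space $\bA$. Its ideal is generated by minors.
\end{lem}

\begin{proof}
For any column $c$ we have
$$[c,(e_i)_{i\ne j}]=\pm c_j,\qquad [c,e_0,(e_i)_{i\ne j,j'}]=\pm(c_j-c_{j'}).$$
For columns $c,c'$ with the same pivot $j_0$ we have
\begin{equation}\label{difference}
[c,c',(e_i)_{i\ne j_0,j}]=\pm(c'_j-c_j).
\end{equation}
So minors suffice to set each entry equal to $0$, to $1$, or to the second entry of the appropriate $\Delta_\alpha$. They also impose the gates $\alpha=0$ and $\alpha=1$. For the remaining gates, adjoin $e_4,\dots,e_k$ to the columns in the identities
$$[(1,\beta,0),(1,\alpha,\gamma),e_2+e_3]=\alpha-\beta-\gamma,\qquad [e_1,(1,1,\beta),(1,\gamma,\alpha)]=\alpha-\beta\gamma .$$
\end{proof}

\subsection{Concealing the base}

For $g\in\GL_k$ let $\tilde p_i$ be $gp_i$ divided by its first coordinate. We call $\tilde p_1,\dots,\tilde p_{n+2}$ the \emph{principal columns}, and write $o=\tilde p_{n+1}$, $o'=\tilde p_{n+2}$.

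A \emph{block} for $\tilde p_i$ is a tuple of vectors $q_1,\dots,q_{k-1}$ with first coordinate $1$, such that $\tilde p_i,q_1,\dots,q_{k-2}$ are independent and
\begin{equation}\label{block}
q_{k-1}=\lambda_0\tilde p_i+\lambda_1q_1+\dots+\lambda_{k-2}q_{k-2},\qquad\lambda_0\ne0 .
\end{equation}
A block has $(k-1)^2$ non-pivot coordinates. For fixed $\tilde p_i$, the blocks are dense in the irreducible hypersurface $\det(q_j-\tilde p_i)=0$, where first coordinates are omitted. This equation has degree one in each coordinate. So the projection which omits any one coordinate is dominant.

Let $B$ be the variety of triples consisting of a point of $Y_1$, an element $g$ for which the $\tilde p_i$ are defined, and $k-1$ blocks for each $\tilde p_i$ whose spans meet only in the line $\langle\tilde p_i\rangle$. Replace $B$ by an affine open subset, defined over $\bF$ and meeting the fibre over $y_1$, on which the second coordinate of $o'-o$ is $T$ times a unit. Then $B$ is smooth over $Y_1\times\GL_k$. Its nonempty fibres over $Y_1\times\GL_k$ and over $Y_1$ are irreducible.

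We now describe $B$ by a special system of gates. Choose generators $u_a$ of $\cO(B)$ which include the block coordinates, and defining relations which are signed sums of terms $1$, $u_a$, $u_au_b$. Make the following changes.
\begin{enumerate}
\item Substitute $u_a=u_{a,1}+\dots+u_{a,2k+1}$ and expand. The new variables are called \emph{shares}.
\item For each block coordinate $u_a$, introduce a \emph{public} variable $\hat u_a$ and the relation $\hat u_a-\sum_\nu u_{a,\nu}=0$.
\item Each relation now reads $\sum_l\theta_l=0$, where $\pm\theta_l$ is $1$, a public variable, a share, or a product of two shares. Replace it by a matrix of new variables $(z_{l\nu})$, $1\le\nu\le k+1$, subject to
$$\textstyle\sum_\nu z_{l\nu}=\theta_l\ \text{ for all }l,\qquad\sum_lz_{l\nu}=0\ \text{ for all }\nu .$$
\item Write these row and column equations as gates, introducing the products and partial sums as further variables.
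\end{enumerate}
Let $\cS$ be the resulting scheme. Eliminating variables linearly shows that $\cS$ is the product of $B$ with an affine space.

A \emph{packet} is a single share, or the set of all variables used in one row equation or one column equation. Each variable, and each gate, lies in some packet. A packet contains at most two shares and at most one public variable.

\begin{lem}\label{privacy}
Choose at most $k$ packets. Let $\xi,\xi'\in B(\Bbbk)$ give the same values to the public variables in these packets. Then each point of $\cS$ over $\xi$ agrees on these packets with some point of $\cS$ over $\xi'$.
\end{lem}

\begin{proof}
The chosen packets contain at most $2k$ shares. So we can pass from $\xi$ to $\xi'$ by altering, for each $a$, one share of $u_a$ outside them. This changes the terms $\theta_l$ to new terms $\theta'_l$, and $\theta'_l=\theta_l$ for the chosen rows.

Each matrix has a column $\nu$ which was not chosen. Add $\theta'_l-\theta_l$ to $z_{l\nu}$ for every $l$. The row equations hold again. The column sums remain zero, because $\sum\theta_l=\sum\theta'_l=0$. The chosen rows and columns are unchanged.
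\end{proof}

\subsection{The core configuration}

The \emph{core columns} are the frame and the auxiliary columns of the system $\cS$, the block vectors, and the principal columns. The last two kinds have pivot $1$. Let $\bA_0$ be the corresponding space of matrices.

\begin{lem}\label{coreideal}
The map $\cS\to\bA_0$ is a closed embedding. Its ideal is generated by minors which each contain at most one principal column.
\end{lem}

\begin{proof}
Use Lemma~\ref{gates}, and use (\ref{difference}) to identify each block coordinate with its public variable. For each $i$, the $k-1$ equations $[\tilde p_i,q_1,\dots,q_{k-1}]=0$ then form an invertible linear system for the non-pivot entries of $\tilde p_i$.
\end{proof}

\begin{prop}\label{coregood}
Every minor of the core columns is a good function on $\cS$.
\end{prop}

\begin{proof}
Write the set of columns as $J\sqcup K$, where $J$ consists of the principal ones. For each nonconstant auxiliary column in $K$, choose a packet containing its variables. Let $\Lambda$ be the set of block coordinates which either belong to a block vector in $K$ or occur as public variables in these packets. By Lemma~\ref{privacy}, the set of values taken by the columns $K$ over a point $\xi\in B$ depends only on the image of $\xi$ in $\bA^\Lambda$. This has the following consequence.

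\smallskip
$(*)$ \emph{Let $\Phi_1,\Phi_2\subset B$ be irreducible subvarieties which dominate $\bA^\Lambda$. If a polynomial in the columns $K$ is not identically zero over $\Phi_1$, then it is not identically zero over $\Phi_2$.}
\smallskip

Indeed, its nonvanishing locus is dense in the irreducible variety $\cS|_{\Phi_1}$. So the image of this locus in $\bA^\Lambda$ is dense and constructible, and it meets the image of $\Phi_2$.

\emph{Case 1: $\Lambda$ does not contain all the coordinates of any block.} Then every nonempty fibre of $B\to Y_1\times\GL_k$ dominates $\bA^\Lambda$. Let $\omega$ be the wedge product of the columns $K$. Up to a unit, our minor is $\mu_J\cdot(g\varpi_J\wedge\omega)$.

If $\omega=0$ on $\cS$ there is nothing to prove. Otherwise let $\omega_0\ne0$ be a value of $\omega$. The translates of the nonzero decomposable vector $\varpi_J(y_1)$ span its exterior power, so $g_0\varpi_J(y_1)\wedge\omega_0\ne0$ for general $g_0$. Apply $(*)$ to the polynomial $g_0\varpi_J(y_1)\wedge\omega$. It shows that $g\varpi_J\wedge\omega$ is not identically zero over $(y_1,g_0)$. So the minor is good.

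\emph{Case 2: $\Lambda$ contains all the coordinates of a block for $\tilde p_i$.} Suppose that $K$ omits $j$ of the vectors of this block. Their $j(k-1)$ coordinates must be supplied by the other $j+1-|J|$ columns of $K$, each of which supplies at most one. So $j(k-1)\le j+1-|J|$. Hence either $j=0$, or $j=1$, $k=3$ and $J=\emptyset$. In both cases no other block has all its coordinates in $\Lambda$.

Suppose that $J=\emptyset$. As $g$ varies, $\tilde p_i$ is a general vector, so its block is a general tuple. Hence every nonempty fibre of $B\to Y_1$ dominates $\bA^\Lambda$. By $(*)$ the minor is zero or is not identically zero over $y_1$.

Otherwise $J=\{\tilde p_{i'}\}$ and $K$ is the block. By (\ref{block}), the minor is
$$\pm\lambda_0\,[\tilde p_{i'},\tilde p_i,q_1,\dots,q_{k-2}].$$
This is zero if $i'=i$, and is good by Case~1 otherwise.
\end{proof}

We note that \emph{a core column $c\ne o,o'$ is independent of $o$ at a general point of the fibre over $y_1$}. For principal $c$ this follows from (\ref{primitive}). For other $c$, apply the argument of Case~1 with $J=\{o\}$, taking $K$ to consist of $c$ and suitable $e_i$.

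\section{The local ring of the Chow quotient}

\subsection{Doubling the columns}

For each core column $c\ne o,o'$ we add the following columns:
\begin{itemize}
\item a \emph{twin} $c'=c$, with the same pivot;
\item a set $R_c=\{r_1,\dots,r_{k-2}\}$ with pivot $1$. Here $r_1,\dots,r_{k-3}$ are arbitrary, and $r_{k-2}$ is $c+\lambda_0o+\sum_{j=1}^{k-3}\lambda_jr_j$ divided by its first coordinate, for new parameters $\lambda_j$.
\end{itemize}
Finally we add any positive number of arbitrary columns with pivot $1$, and call one of them $x$. Let $N$ be the total number of columns, which may be any sufficiently large integer. Order them so that $\tilde p_1,\dots,\tilde p_n$ come first, and let $\bA\supset H_{k,N}$ be the space of matrices.

These matrices are parametrised by an open subset $S$ of the product of $\cS$ with an affine space. On $S$ we require that $r_1,\dots,r_{k-3},c,o$ are independent for each $c$. The variety $S$ is smooth over $Y_1$, and its fibre over $y_1$ is nonempty and irreducible. The map $S\to\bA$ is a locally closed embedding. Its ideal is locally generated by
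\begin{equation}\label{generators}
\text{the minors of Lemma~\ref{coreideal},}\quad\text{the entries of the }c'-c,\quad\text{the minors }[R_c,c,o].
\end{equation}
Up to a unit, each minor on $S$ is a polynomial in the new parameters whose coefficients are core minors or zero. So all minors are good on $S$.

Fix a general point $s$ of the fibre of $S$ over $y_1$. At $s$, the sets $R_c\cup\{c\}$ and $R_c\cup\{o\}$ are independent, and $x$ lies on no hyperplane spanned by other columns.

\subsection{A smooth chart}

Choose functions $f_1,\dots,f_m$ from (\ref{generators}) which generate the ideal of $S$ at $s$ and have independent differentials there. Complete $t_0,\dots,t_\ell$ to local coordinates $t_0,\dots,t_d$ on $S$, and lift them to a neighbourhood $U$ of $s$ in $\bA$.

Let $\delta$ be the second coordinate of $o'-o$, regarded as a linear function on $\bA$. By (\ref{difference}) it is a minor up to sign. On $S$ it is $T$ times a unit. So, after shrinking $U$,
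$$\delta=\kappa T+\textstyle\sum_i\gamma_if_i$$
with $\kappa$ a unit and $\gamma_i\in\cO(U)$. Define
$$W=\bigl\{\,f_i=\varepsilon_i\delta\ \text{ for all }i,\quad 1-\textstyle\sum\gamma_i\varepsilon_i\ne0\,\bigr\}\subset U\times\bA^m ,$$
where the $\varepsilon_i$ are the coordinates on $\bA^m$.

Since $M\ge2$, we have $d\delta=\sum\gamma_i\,df_i$ at $s$. At a point of $W$ over $s$, the Jacobian of the equations with respect to the coordinates $f_j$ is therefore $(\delta_{ij}-\varepsilon_i\gamma_j)$, with $\delta_{ij}$ the Kronecker symbol. Its determinant is $1-\sum\gamma_i\varepsilon_i\ne0$. So $W$ is smooth there, with local coordinates $t_0,\dots,t_d,\varepsilon_1,\dots,\varepsilon_m$. On $W$ we have
$$\delta\cdot\bigl(1-\textstyle\sum\gamma_i\varepsilon_i\bigr)=\kappa T .$$
Thus $\delta$ is $T$ times a unit, and $W\to\bA$ is birational near these points.

Let $\cZ$ be the vector space of translations of $\bA$, and consider
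$$\psi\colon S\times\cZ\to\bA,\qquad\psi(\sigma,Z)=\sigma+T(\sigma)Z .$$

\begin{lem}\label{chart}
For general $Z$, the map $\psi$ lifts near $(s,Z)$ to a smooth morphism to $W$. Let $w$ be the image of $(s,Z)$. In $\cO_{W,w}$, every minor is a unit times a monomial in $t_0,\dots,t_\ell$.
\end{lem}

\begin{proof}
We have $\psi^*f_i=T\,(df_i(Z)+T(\cdots))$ and $\psi^*\delta=T\,(\kappa+\delta(Z))$. So $\psi$ lifts where $\kappa+\delta(Z)\ne0$. Along $\{s\}\times\cZ$ the lift is given by
$$\varepsilon_i=\frac{df_i(Z)}{\kappa+\sum_j\gamma_j\,df_j(Z)},$$
and $1-\sum\gamma_i\varepsilon_i=\kappa/(\kappa+\delta(Z))\ne0$. This map from an open subset of $\cZ$ to $\bA^m$ is a submersion, because the $df_i$ are independent and $\kappa(s)\ne0$.

Also $\psi^*t_i\equiv t_i$ modulo $T$, and $T$ vanishes to order at least two at $s$. Hence the lift is smooth, and $\psi^*t_i$ is $t_i$ times a unit for $i\le\ell$.

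By multilinearity, $\psi^*[I]$ is a polynomial in the entries of $Z$. Each coefficient is, up to sign, a power of $T$ times the minor on $S$ obtained from $I$ by replacing some columns with frame vectors. So $\psi^*[I]$ is good. It is nonzero because $\psi$ is dominant. As $(s,Z)$ is general in the fibre over $y_1$, it is a monomial times a unit at $(s,Z)$. The same statement at $w$ follows by faithful flatness.
\end{proof}

Shrink $W$ to a small neighbourhood of $w$. Then $(W,(T=0)_{\mathrm{red}})$ is a normal crossing pair over $H_{k,N}$. By Lemma~\ref{extension} we obtain a birational morphism
$$\iota\colon W\to C_{k,N}.$$

\subsection{Comparison by cross-ratios}

\begin{prop}\label{openimm}
The map $\iota$ is an open immersion near $w$, and the boundary of $C_{k,N}$ pulls back to the set $(t_0\cdots t_\ell=0)$. In particular $\iota(w)\in C^{\nc}_{k,N}$.
\end{prop}

\begin{proof}
Let $\cO\subset\cO_{W,w}$ be the local ring of $C_{k,N}$ at $\iota(w)$. An element of $\cO$ which is a unit at $w$ is a unit of $\cO$. By (C2), a cross-ratio which is regular at $w$ lies in $\cO$. So $\cO$ contains the coordinates of $\bA$, and hence contains $\cO_{\bA,s}$. To prove that $\cO=\cO_{W,w}$, it remains to show that $f_i\in\delta\cO$ for all $i$.

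We use the following rule.

\smallskip
$(**)$ \emph{Let $L$ be a set of $k-2$ columns and $a,b,b'$ three further columns, none of these being $x$. Suppose that $L\cup\{a\}$ and $L\cup\{b'\}$ are independent at $s$. If $[L,a,b]/[L,b,b']$ is regular at $w$, then it lies in $\cO$.}
\smallskip

Indeed, multiplying it by the unit $[L,b',x]/[L,a,x]$ of $\cO$ gives a cross-ratio.

\emph{Step 1.} Let $(c,c')$ be a column and its twin, or the pair $(o,o')$, and let $j_0$ be their pivot. The pullback of $c'-c$ under $\psi$ is $T$ times a vector whose entry $j_0$ is zero. Its other entries are general at $(s,Z)$, because $Z$ is general. In particular, the ratio of any two non-pivot entries of $c'-c$ is a unit at $w$.

For distinct $j,j'\ne j_0$, take $L=\{c\}\cup\{e_i:i\ne j_0,j,j'\}$ and $(a,b,b')=(e_{j'},c',e_j)$. By (\ref{difference}) and $(**)$, the ratio of the entries $j$ and $j'$ lies in $\cO$. Thus
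$$c'-c=\delta_c\,v_c,\qquad v_c\in\cO^k ,$$
where $\delta_c$ is one of the non-pivot entries of $c'-c$, and $\delta_o=\delta$. Each $\delta_c$ is $T$ times a unit at $w$.

The vectors with entry $j_0$ equal to zero form a complement to $c$. So the direction $v_c(w)$ avoids any given finite set of hyperplanes through $c(s)$. Consequently
\begin{equation}\label{twinminor}
[L,c,c']\in\delta_c\,\cO^\times\quad\text{whenever $L\cup\{c\}$ is independent at $s$.}
\end{equation}

\emph{Step 2.} Let $c\ne o,o'$ be a core column and put $R=R_c$. By (\ref{twinminor}), $[R,o,o']\in\delta\cO^\times$. The minors $[R,c,o]$ and $[R,c',o]$ vanish on $S$, so they are divisible by $\delta$ in $\cO_{W,w}$. Apply $(**)$ with $L=R$ and $(a,b,b')$ equal to $(c,o,o')$, and then to $(c',o,o')$. It shows that both minors lie in $\delta\cO$.

In the Pl\"ucker relation
$$[R,c,c'][R,o,x]=\pm[R,c,o][R,c',x]\pm[R,c',o][R,c,x],$$
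the factor $[R,o,x]$ is a unit. So $[R,c,c']\in\delta\cO$, and (\ref{twinminor}) gives $\delta_c\in\delta\cO$. We have now shown that the generators of the second and third kinds in (\ref{generators}) lie in $\delta\cO$.

\emph{Step 3.} Let $f_i$ be a generator of the first kind. Since $df_i\ne0$ at $s$, its $k$ columns have rank exactly $k-1$ there. So they contain a unique minimal dependent set, which has at least two members. At most one of the columns is principal, so this set has a member $c\ne o,o'$. Let $a$ be another member, and let $L$ be the remaining $k-2$ columns of $f_i$.

Both $L\cup\{a\}$ and $L\cup\{c\}$ are independent at $s$. By (\ref{twinminor}), $[L,c,c']$ is $T$ times a unit at $w$, so $[L,a,c]/[L,c,c']$ is regular at $w$. By $(**)$,
$$f_i=\pm[L,a,c]\in\delta_c\cO\subset\delta\cO .$$

Therefore $\cO=\cO_{W,w}$, and $\iota$ is an open immersion near $w$. Where $T\ne0$, no minor vanishes. Where $T=0$, the minor $\delta$ vanishes. This identifies the boundary.
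\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By quasi-compactness it suffices to construct $E$ and $W$ over a neighbourhood of each point $y$. A common value of $N$ exists because the construction works for all large $N$. Let $\widetilde W$ be a small neighbourhood of $(s,Z)$ in $S\times\cZ$. It is smooth over $Y\times\bA^1$.

(1) Put $E=(t_0=0)\subset\widetilde W$. It is smooth over $Y$, and its image contains $y$. By Proposition~\ref{openimm}, $\iota\circ\psi$ maps it to $C^{\nc}_{k,N}$.

On $E$ we have $T=0$, so the first $n$ columns of $\psi$ are $\tilde p_1,\dots,\tilde p_n$. Over $Y\setminus D$ they are in general position and projectively equivalent to $p_1,\dots,p_n$. So the two maps $E\to C_{k,n}$ agree on a dense open set, and hence everywhere.

(2) Let $\mathbf z$ denote the affine coordinates on $H_{k,n}$. They are ratios of products of minors. We can pull them back to $\widetilde W$ in two ways. Write $\mathbf z_Y$ for the pullback through $Y$, and $\mathbf z_W$ for the pullback through $W$ and the forgetful map.

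A minor $[I]$ of the first $n$ columns is $\mu_I$ times a unit on $S$, and $\psi$ changes it by a multiple of $T$. So for large $M$, the difference $\mathbf z_W-\mathbf z_Y$ is a regular multiple of $T/\mu$, where $\mu$ is a monomial independent of $M$.

Choose generators of $\cO(Y)$, and write each as a quotient $\alpha(\mathbf z)/\beta(\mathbf z)$ of coprime polynomials. The set $Y\setminus D$ is open in the affine space with coordinates $\mathbf z$. So $\beta$ has no zeros on it, and $\beta(\mathbf z_Y)$ is a Laurent monomial times a unit near $y$. If $M$ was chosen large enough, it follows that
$$\frac{\alpha(\mathbf z_W)}{\beta(\mathbf z_W)}\equiv\frac{\alpha(\mathbf z_Y)}{\beta(\mathbf z_Y)}\pmod{(t_0\cdots t_\ell)^2}$$
in the local ring at $(s,Z)$.

Let $\rho\colon W\dashrightarrow Y$ be the forgetful rational map. The congruence shows that $\rho\circ\psi$ is regular at $(s,Z)$. It has the same value and differential there as the projection to $Y$, and it pulls back each $t_i$, $1\le i\le\ell$, to $t_i$ times a unit. Since $\psi$ is smooth, $\rho$ is regular at $w$, $(\rho,t_0)$ is smooth at $w$, and the boundary is as stated.
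\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Theorem~\ref{thm2} is contained in Theorem~\ref{main}(2).

For Theorem~\ref{thm1}(1), we use de Jong's theorem \cite[Theorem~4.1]{dJ}. It gives a smooth projective $\bF$-variety $Y$ and a surjective generically finite morphism $Y\to C_{k,n}$, such that the preimage $D$ of the boundary is a simple normal crossing divisor. Apply Theorem~\ref{main}(1) to $(Y,D)$. The map $E\to C_{k,n}$ is a smooth surjection followed by a proper surjection. So it is surjective, and maps from discrete valuation rings lift along it after an extension. It factors through $C^{\nc}_{k,N}$.

For Theorem~\ref{thm1}(2), let $Y$ be a simple normal crossing compactification of $H_{k,n}$ over $\bQ$, blown up as in Theorem~\ref{main}. The given arrangement defines a map $\Spec\Bbbk[[z]]\to Y$. Extend it to $Y\times\bA^1$ by setting $t_0=z$, and lift it along the smooth map $(\rho,t_0)$. The generic point of the lift avoids the boundary of $W$, and its first $n$ hyperplanes form the given arrangement.
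\end{proof}

\section{Normal crossing models and resolution}

We prove a more precise form of Theorem~\ref{thm3}. In this section all varieties are over $\bF$. In characteristic zero, the proposition shows that every variety over $\bQ$ occurs birationally in the boundary of every smooth compactification of $H_{k,N}$, for a suitable $N$, once strata are blown up.

\begin{prop}\label{stratum}
Let $V$ be an integral projective variety and $\cI$ a nonzero ideal sheaf. There is an integer $N$ with the following property. After blowups of strata, every normal crossing model of $H_{k,N}$ has a stratum birational to $V$. Further blowups of strata in this stratum give a variety $V'$ as in Theorem~\ref{thm3}(2).
\end{prop}

\begin{proof}
Embed $V$ in a projective space so that no coordinate $X_i$ vanishes on it. Choose forms $G_j$ which generate $\cI$ and are nonzero on $V$. Define $V_0=V\cap(X_0\ne0)$ by gates, with the functions $X_i/X_0$ and $G_j/X_0^{\deg G_j}$ among the variables. Lemma~\ref{gates} embeds $V_0$ in a space $\bA\supset H_{k,N}$, and each variable is the restriction of a minor, up to sign.

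The regular local ring of $\bA$ at the generic point of $V_0$ has a system of parameters $f_1,\dots,f_m$ consisting of minors. Let $\nu$ be the monomial valuation which gives them positive values that are independent over $\bQ$. Its rational rank is $m$, and its residue field is $\bF(V)$.

Let $(Y,D)$ be a normal crossing model. Let $\eta$ be the centre of $\nu$ on $Y$, and let $t_1,\dots,t_\ell$ be the equations of the components of $D$ through $\eta$. Suppose that two distinct monomials in the $t_i$ have the same value. Blow up strata until they generate an invertible ideal. Their ratio is then a unit at the new centre, so $\ell$ decreases. We may therefore assume that the $\nu(t_i)$ are independent over $\bQ$.

Every minor is a unit times a Laurent monomial in the $t_i$. Applying this to the $f_i$ gives $\ell=m$. It also shows that each minor of value zero is a unit at $\eta$. The residues of these minors generate $\bF(V)$, so the residue field of $\eta$ is $\bF(V)$. Since $\dim V=\dim Y-m$, the point $\eta$ is the generic point of a stratum $V'$.

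This stratum is smooth and projective, and the remaining components of $D$ cut out a simple normal crossing divisor on it. The functions $X_i/X_0$ and $G_j/X_0^{\deg G_j}$ are units off this divisor. Blow up strata of $V'$ until the $X_i/X_0$ generate an invertible fractional ideal. Then $V'\to V$ is a morphism, and $\cI\cO_{V'}$ is generated by monomials. Further blowups of strata make it invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Proposition~\ref{stratum} shows that (1) implies (2). For the converse, apply (2) to $C_{k,N}$ and the ideal of its boundary.
\end{proof}

\end{document}
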